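\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{Id}

\title{Marked Magnetic Length Rigidity in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a magnetic system on a closed manifold of dimension at least three can be recovered from the lengths of its closed orbits. We consider exact systems satisfying a bunching condition, which holds when the magnetic curvature is negative and strictly $1/4$-pinched. We prove that two such systems with the same marked length spectrum have smoothly and symplectically conjugate flows. In particular, the lengths determine the volume and, up to a closed form, the marked action. We obtain marked length rigidity in three settings: 1) locally, 2) in a conformal class, and 3) globally, when the curvature is close to $-1$ and the field is small.
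\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let $(g,\alpha)$ be an exact magnetic system on $M$, that is, a smooth metric and a smooth 1-form. Define $Y$ by $d\alpha(v,w)=g(Yv,w)$. The unit speed solutions of $\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma$ define the magnetic flow $\varphi_T$ on $SM$. If this flow is Anosov, each non-trivial free homotopy class $\cc$ contains exactly one closed orbit $\gamma_\cc$. We can attach two numbers to it:
\[
\LL_{g,\alpha}(\cc)=\ell_g(\gamma_\cc),\qquad \A_{g,\alpha}(\cc)=\ell_g(\gamma_\cc)-\int_{\gamma_\cc}\alpha .
\]
The \emph{marked length spectrum} $\LL$ records the periods of the flow and depends only on $(g,d\alpha)$. The \emph{marked action spectrum} $\A$ is the quantity that closed orbits minimize. Each gives a magnetic version of the Burns--Katok conjecture \cite{BK}. The one for lengths was raised in higher dimensions by Assenza, de Simoi, Marshall Reber and Terek \cite{ADMT}, under the additional assumption of equal volumes. For exact fields it reads as follows.

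\begin{quest}\label{q:length}
Does $\LL_{g,\alpha}$ determine $(g,d\alpha)$ up to a diffeomorphism homotopic to the identity?
\end{quest}

For exact fields on surfaces the answer is positive \cite{ADMT}. In higher dimensions, Beaufort, Mu\~noz-Thon and Richardson \cite{BMR} proved local and conformal rigidity for $\A$. They explain that their method does not apply to $\LL$, whose linearization is not an X-ray transform. In this article we show that, under a bunching condition, the lengths determine the action.

Let $E^s$ be the stable bundle. We call $(g,\alpha)$ \emph{bunched} if the following two conditions hold.
\begin{enumerate}[(B1)]
\item The magnetic flow is Anosov and is orbit equivalent to the geodesic flow of some negatively curved metric on $M$, by a map inducing the identity on $\pi_1(M)$.
\item There are $C>0$ and $0<a\le b<2a$ such that
\[
C^{-1}e^{-bT}|\zeta|\le|d\varphi_T\zeta|\le Ce^{-aT}|\zeta|,\qquad \zeta\in E^s,\ T\ge0 .
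\]
\end{enumerate}
These conditions are open. They hold if the magnetic sectional curvature of \cite{Ass} takes values in $[-b^2,-a^2]$ with $b<2a$. An example is a strictly $1/4$-pinched negatively curved metric with any $C^1$-small exact field.

Let $\omega$ be the restriction to $SM$ of the twisted symplectic form. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $(g_1,\alpha_1)$ and $(g_2,\alpha_2)$ be bunched systems with $\LL_{g_1,\alpha_1}=\LL_{g_2,\alpha_2}$. Then the magnetic flows are conjugate by a $C^\infty$ diffeomorphism $\Phi$ with $\Phi^*\omega_2=\omega_1$. Moreover:
\begin{enumerate}
\item $\vol(g_1)=\vol(g_2)$;
\item there is a closed 1-form $\beta$ on $M$ such that $\A_{g_2,\alpha_2}=\A_{g_1,\alpha_1+\beta}$;
\item $d\alpha_1=0$ if and only if $d\alpha_2=0$.
\end{enumerate}
\end{thm}

The two systems need not be close to each other, and no genericity is assumed. Theorem \ref{thm:main} turns rigidity results for the action into rigidity results for the length. Combined with \cite{BMR}, it gives:

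\begin{thm}\label{thm:local}
Let $n\geq 3$ and let $(g_0,\alpha_0)$ be bunched.
\begin{enumerate}
\item Assume that the magnetic X-ray transform $I_2$ of $(g_0,\alpha_0)$ is solenoidal-injective. There are $N,\eps>0$ with the following property. If $(g,\alpha)$ is $\eps$-close to $(g_0,\alpha_0)$ in $C^N$ and $\LL_{g,\alpha}=\LL_{g_0,\alpha_0}$, then $(g,d\alpha)=(\phi^*g_0,\phi^*d\alpha_0)$ for a diffeomorphism $\phi$ isotopic to the identity.
\item If $(g,\alpha)$ is bunched, $g$ is conformal to $g_0$, and $\LL_{g,\alpha}=\LL_{g_0,\alpha_0}$, then $(g,d\alpha)=(g_0,d\alpha_0)$.
\end{enumerate}
\end{thm}

The injectivity hypothesis holds, for instance, in negative curvature with a $C^1$-small field \cite[Theorem 1.1]{Bea}. Our last result is global.

\begin{thm}\label{thm:global}
For each $n\ge3$ there is $\delta>0$ with the following property. Let $(g_1,\alpha_1)$ and $(g_2,\alpha_2)$ be systems on a closed $n$-manifold such that
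\[
-1-\delta\le\sec_{g_i}\le-1,\qquad |Y_i|+|\nabla Y_i|\le\delta .
\]
\begin{enumerate}
\item If $\LL_{g_1,\alpha_1}=\LL_{g_2,\alpha_2}$, then $(g_1,d\alpha_1)=(F^*g_2,F^*d\alpha_2)$ for a diffeomorphism $F$ homotopic to the identity.
\item If $\A_{g_1,\alpha_1}=\A_{g_2,\alpha_2}$ and $\vol(g_1)\le\vol(g_2)$, the same conclusion holds, and $F^*\alpha_2-\alpha_1$ is exact.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not settle Question \ref{q:length} in full; it contains the Burns--Katok conjecture. Our proof of Theorem \ref{thm:main} needs bunching for both systems, and it uses exactness in an essential way in Lemma \ref{lem:nonsplit}. The constant $\delta$ does not depend on $M$, but we do not compute it.
\end{rmk}

\subsection{Perspectives and related results}

On surfaces, the solution of Question \ref{q:length} in \cite{ADMT} builds on \cite{GLP,EC}. It starts from a theorem of Gogolev and Rodriguez Hertz \cite{GRH3} that makes the conjugacy smooth, and that theorem is specific to three-dimensional flows. In higher dimensions the same authors proved smoothness of conjugacies between bunched \emph{contact} flows \cite{GRHc,GRHs}, which covers the case $d\alpha_1=d\alpha_2=0$ of Theorem \ref{thm:main}. See also Hamenst\"adt \cite{Ham99} for the volume. Their argument matches temporal distance functions, which are $C^1$ in that setting. For a non-zero exact field the bundle $E^s\oplus E^u$ is not $C^1$ \cite{DP05,DP08}, so the temporal distance cannot be differentiated in the same way. To our knowledge, Theorems \ref{thm:local} and \ref{thm:global} are the first answers to Question \ref{q:length} for $n\ge3$ that allow both fields to be non-zero.

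Our proof differentiates in a parameter instead. Consider the family $(g,t\alpha)$. The length is recovered from the action by
\[
\LL_{g,\alpha}=(1-\partial_t)|_{t=1}\,\A_{g,t\alpha}.
\]
For each $t$, the cross ratio of the action is almost bilinear in the affine coordinates of the stable and unstable leaves. Hence the temporal distance is almost bilinear in the \emph{1-jets in $t$} of these coordinates, and the lengths determine the span of the jets. It remains to separate the coordinates, which are smooth, from their $t$-derivatives, which are not. This is possible because the jet bundle is a non-split extension of an irreducible bundle by itself. Non-splitting comes from the strict concavity of the action in $t$.

Several ideas come from earlier work. The matching of functions built from the temporal distance is due to Gogolev and Rodriguez Hertz. The extension class plays the role that the longitudinal KAM cocycle of Foulon and Hasselblatt \cite{FH} plays in \cite{GRH3}. Lemma \ref{lem:bilinear} refines Liverani's estimate \cite[Lemma B.7]{Liv}, and Lemma \ref{lem:irred} adapts an argument of Foulon \cite{Fou}. The uniqueness of the invariant 2-form in Section \ref{sec:main} is a magnetic analogue of a theorem of Hamenst\"adt \cite{Ham95}. The proof of Theorem \ref{thm:global} uses a map of Jacobian at most one, as in Besson--Courtois--Gallot \cite{BCG} and Burago--Ivanov \cite{BI}, together with a centering argument like that of Biswas \cite{Bis}.

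\subsection*{Organization of this article}
Section \ref{sec:prelim} introduces the affine charts, the cross ratios and the deformation in $t$. Section \ref{sec:lemmata} contains the technical results. Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:global} are proved in Sections \ref{sec:main}, \ref{sec:local} and \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

From now on $n\ge3$ and $d=n-1$. Every statement about stable objects has an unstable counterpart, obtained by reversing time, and we use both.

\subsection{Bunched flows and affine charts}

Let $\pi\colon SM\to M$ be the projection and $X$ the generator of the magnetic flow. Let $\lambda_0=g(v,d\pi\,\cdot)$, and put
\[
\lambda=\lambda_0-\pi^*\alpha,\qquad \omega=d\lambda,\qquad \mu=\lambda_0\wedge\omega^d .
\]
Then $\ker\omega=\R X$, the form $\mu$ is the Liouville volume of $g$, and $\iota_X\mu=\omega^d$. The action of a closed orbit is the integral of $\lambda$ along it. The form $\omega$ vanishes on weak stable and weak unstable leaves and identifies $E^u$ with the dual of $E^s$. Hence (B2) also holds for $d\varphi_{-T}$ on $E^u$. We write $A_T(x)=d\varphi_T|_{E^s_x}$.

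Let us justify the curvature criterion from the introduction. In a suitable orthonormal frame, the normal part of a magnetic Jacobi field solves $\ddot y+\mathcal{M}y=0$, where $\mathcal M$ is symmetric and its quadratic form is the magnetic sectional curvature. Negativity of $\mathcal M$ implies the Anosov property \cite[Appendix A]{AMT}, and Riccati comparison gives (B2). Averaging over $\pm v$ shows that $g$ is negatively curved. The magnetic curvature of $(g,t\alpha)$ is convex in $t$, so it is negative for $0\le t\le1$. Structural stability then gives (B1).

We work on the universal cover. Let $\Gamma=\pi_1(M)$, and let $\partial\simeq S^d$ be its boundary, on which $\Gamma$ acts minimally. By (B1), the orbit of $x\in S\widetilde M$ has endpoints $x^\pm\in\partial$, and each pair of distinct points of $\partial$ is joined by exactly one orbit. The map $y\mapsto y^-$ identifies the strong stable leaf $W^s(x)$ with $\partial\setminus\{x^+\}$. Likewise $y\mapsto y^+$ identifies $W^u(x)$ with $\partial\setminus\{x^-\}$.

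The inequality $b<2a$ allows us to linearize the flow on the leaves; see \cite{GK} and \cite[Theorem 2.1]{Kal}.

\begin{lemma}\label{lem:lin}
There is a unique family of smooth diffeomorphisms $H_x\colon W^s(x)\to E^s_x$, depending continuously on $x$ in the $C^\infty$ topology, such that $H_x(x)=0$, $dH_x(x)=\id$ and $H_{\varphi_Tx}\circ\varphi_T=A_T(x)H_x$. The maps $H_y\circ H_x^{-1}$, for $y\in W^s(x)$, are affine.
\end{lemma}

We view these maps as charts of the boundary:
\[
s_x\colon\partial\setminus\{x^+\}\to E^s_x,\qquad u_x\colon\partial\setminus\{x^-\}\to E^u_x .
\]
There are linear isomorphisms $P_{xy}$ and $P'_{xy}$ such that
\begin{equation}\label{eq:affine}
\begin{aligned}
s_y&=P_{xy}\big(s_x-s_x(y^-)\big)&&\text{if }x^+=y^+,\\
u_y&=P'_{xy}\big(u_x-u_x(y^+)\big)&&\text{if }x^-=y^-.
\end{aligned}
\end{equation}
Let $Q_{xy}\colon E^s_x\to E^s_y$ be the inverse transpose of $P'_{xy}$ with respect to $\omega$, and let $Q'_{xy}$ be the inverse transpose of $P_{xy}$. If $y=\varphi_Tx$, then $P_{xy}=Q_{xy}=A_T(x)$. Finally, put
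\[
B^s_R(x,N)=\{\eta:|s_{\varphi_{-N}x}(\eta)|\le R\},\qquad B^u_R(x,N)=\{\xi:|u_{\varphi_Nx}(\xi)|\le R\}.
\]
A conjugacy of flows that preserves endpoints changes these sets only by a bounded change of $R$.

\subsection{Two cross ratios}

Let $\eta,\eta'\notin\{\xi,\xi'\}$. Consider a loop that visits the orbits $(\eta,\xi)$, $(\eta',\xi)$, $(\eta',\xi')$, $(\eta,\xi')$ in this order, along four arcs lying alternately in weak stable and weak unstable leaves. Define
\[
\Delta(\eta,\eta';\xi,\xi')=\oint\lambda .
\]
The weak leaves are simply connected and $\lambda$ is closed on them, so $\Delta$ does not depend on the loop. It is $\Gamma$-invariant and additive in each pair of variables.

If we take the four arcs inside strong leaves, we need a piece of orbit to close the loop. Its signed duration is the \emph{temporal distance} $\Delta_\LL(\eta,\eta';\xi,\xi')$. It is preserved by conjugacies that preserve endpoints.

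Push the two stable arcs forward by time $N$ and the two unstable arcs backward by time $N$. We obtain a loop $\Lambda_N$ made of long orbit segments and four exponentially short arcs. Since $\lambda_0(X)=1$,
\begin{equation}\label{eq:loops}
\Delta=\oint_{\Lambda_N}\lambda,\qquad \Delta_\LL=\lim_{N\to\infty}\oint_{\Lambda_N}\lambda_0 .
\end{equation}

\subsection{Varying the intensity of the field}

A superscript $t$ refers to the system $(g,t\alpha)$, and a dot denotes $\partial_t$ at $t=1$. We use structural stability with smooth dependence on the parameter \cite{LMM,KKPW,Con}.

\begin{lemma}\label{lem:struct}
For $t$ in a closed interval $I$ around $1$, there are H\"older orbit equivalences $h^t$ from $X$ to $X^t$, with $h^1=\id$ and $Xh^t=r^t\,X^t\circ h^t$. The maps sending $t$ to $h^t$, $r^t$, $E^{s,t}\circ h^t$ and $E^{u,t}\circ h^t$ are $C^\infty$ in the uniform topology and $C^1$ in a H\"older topology.
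\end{lemma}

If $d\alpha=0$ we take $h^t=\id$. We identify $E^{s,t}_{h^tx}$ with $E^s_x$ by parallel transport and projection, and we do the same for $E^u$. The objects of $X^t$ at the point $h^tx$ then become objects at $x$, which we denote by $\omega^t_x$, $s^t_x$, $u^t_x$, $P^t_{xy}$ and $Q^t_{xy}$. We write $A^t_T(x)$ for the derivative of the flow of $X^t$ on the stable bundle, from $h^tx$ to $h^t\varphi_Tx$. After shrinking $I$, condition (B2) holds for all $A^t_T$ with constants as close to $a,b$ as we wish.

The Landau--Kolmogorov inequality $\|F\|_{C^j}\le C\|F\|_{C^0}^{1-j/k}\|F\|_{C^k}^{j/k}$, with $k$ large, lets us differentiate exponential estimates.

\begin{lemma}\label{lem:interp}
Let $F_N$ be smooth functions on $I$ with $|F_N|\le Ce^{-\kappa N}$ and $|\partial_t^jF_N|\le C_je^{cN}$ for all $j$, where $c$ does not depend on $j$. Then $|\partial^j_tF_N|\le C_{j,\kappa'}e^{-\kappa'N}$ for all $j$ and all $\kappa'<\kappa$.
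\end{lemma}

We also record two facts about Anosov magnetic flows. First, by \cite[Theorem 29]{CIPP},
\begin{equation}\label{eq:min}
\A_{g,\alpha}(\cc)=\min_{\gamma\in\cc}\Big(\ell_g(\gamma)-\int_\gamma\alpha\Big).
\end{equation}
Second, a H\"older function with non-negative integral over every closed orbit is cohomologous to a non-negative continuous function \cite{LT}.

\section{Lemmata}\label{sec:lemmata}

In this section $(g,\alpha)$ is bunched and $\kappa$ is any number in $(b,2a)$.

\begin{lemma}\label{lem:smooth}
The quantities $s^t_x(\eta)$, $u^t_x(\xi)$ and $\Delta^t(\eta,\eta';\xi,\xi')$ are smooth in $t$. Their $t$-derivatives are continuous in all variables. Moreover,
\[
\Delta_\LL=\Delta-\dot\Delta .
\]
\end{lemma}

\begin{proof}
Let $z\in W^s(x)$ satisfy $z^-=\eta$. For large $N$, the $X^t$-orbit of $h^t\varphi_Nz$ meets a smooth transversal through $h^t\varphi_Nx$ at distance $O(e^{-aN})$ from that point. Let $\zeta^t_N$ be the stable component of the intersection point in exponential coordinates. Then $\zeta_N^t=s^t_{\varphi_Nx}(\eta)+O(e^{-2aN})$, so
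\[
A^t_N(x)^{-1}\zeta^t_N=s^t_x(\eta)+O(e^{(b-2a)N}).
\]
By Lemma \ref{lem:struct}, the $t$-derivatives of $\zeta^t_N$ are bounded. The map $A_N^t(x)^{-1}$ is a product of $N$ factors with bounded $t$-derivatives, so its $j$-th derivative is $O(N^je^{cN})$ with $c$ independent of $j$. Lemma \ref{lem:interp}, applied to the differences of consecutive terms, shows that the sequence converges with all its $t$-derivatives. The convergence is locally uniform in $(x,\eta)$.

Next, apply $h^t$ to the orbit segments of $\Lambda_N$ and join their ends by short geodesics. Call the resulting loop $\Lambda^t_N$. Since $h^t$ is H\"older, the integral of $\lambda^t$ over $\Lambda^t_N$ converges exponentially fast to $\Delta^t$. Its $t$-derivatives are $O(N)$, so again they converge. If $J$ is the variation field of the loop, then
\[
\partial_t\oint_{\Lambda^t_N}\lambda^t=-\oint_{\Lambda^t_N}\pi^*\alpha+\oint_{\Lambda_N^t}\iota_J\omega^t .
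\]
The last integrand vanishes on orbit segments, and the short arcs contribute $o(1)$. Hence $\Delta-\dot\Delta=\lim\oint_{\Lambda_N}(\lambda+\pi^*\alpha)$, which equals $\Delta_\LL$ by \eqref{eq:loops}.
\end{proof}

The maps $P^t_{xy}$ and $Q^t_{xy}$ are also smooth in $t$, since by \eqref{eq:affine} they are determined by finitely many values of the charts.

Let $\hat E^s_x=E^s_x\oplus E^s_x$ be the space of 1-jets $(\zeta,\dot\zeta)$ at $t=1$ of curves in $E^s_x$, and let $K^s_x=0\oplus E^s_x$. A smooth family of linear maps $L^t$ acts on jets by
\[
\hat L(\zeta,\dot\zeta)=(L\zeta,\dot L\zeta+L\dot\zeta).
\]
This map preserves $K^s$ and acts as $L$ on both $K^s$ and $\hat E^s/K^s$. The Leibniz rule gives
\begin{equation}\label{eq:hatA}
\|\hat A_N\|\le C(1+N)e^{-aN},\qquad\|\hat A_N^{-1}\|\le C(1+N)e^{bN}.
\end{equation}
We write $\hat s_x=(s_x,\dot s_x)$ and $\hat u_x=(u_x,\dot u_x)$. These satisfy \eqref{eq:affine} with $\hat P$ and $\hat P'$. We pair $\hat E^s_x$ with $\hat E^u_x$ by
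\[
\Omega_x(\hat\zeta,\hat\zeta')=(1-\partial_t)|_{t=1}\,\omega^t_x(\zeta^t,\zeta'^t)=(\omega_x-\dot\omega_x)(\zeta,\zeta')-\omega_x(\dot\zeta,\zeta')-\omega_x(\zeta,\dot\zeta').
\]
This pairing is non-degenerate and invariant under the flow.

\begin{lemma}[Bilinear approximation]\label{lem:bilinear}
Fix $R$. For $N$ large, $\eta\in B^s_R(x,N)$ and $\xi\in B^u_R(x,0)$, we have, uniformly in $x$,
\begin{align}
\Delta(x^-,\eta;x^+,\xi)&=\omega_x\big(s_x(\eta),u_x(\xi)\big)+O(e^{-\kappa N}),\label{eq:bil}\\
\Delta_\LL(x^-,\eta;x^+,\xi)&=\Omega_x\big(\hat s_x(\eta),\hat u_x(\xi)\big)+O(e^{-\kappa N}).\label{eq:bilhat}
\end{align}
The same estimates hold for $\eta\in B^s_R(x,0)$ and $\xi\in B^u_R(x,N)$.
\end{lemma}

\begin{proof}
The cross ratios and the pairings are unchanged when $x$ moves along its orbit, so the last sentence follows from the first.

\emph{Charts.} Near the orbit of $x$, the space of orbits is a symplectic manifold in which the weak leaves are Lagrangian. Choose a Darboux chart $(s,u)\in E^s_x\times E^u_x$, tangent to the identity, whose axes are the two leaves through $x$. The cotangent lift of a diffeomorphism of one axis that is tangent to the identity fixes the other axis pointwise. Composing with two such lifts, we arrange that the coordinates on the axes are $s_x$ and $u_x$. These charts can be chosen with uniform bounds on their derivatives.

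Fix $a'\in(\kappa/2,a)$. Choose $T_0$ with $\sup\|A_{T_0}\|<\rho:=e^{-a'T_0}$, and let $r>0$ be small. There are points $x_0,\dots,x_m$ on the orbit of $x$, spaced by time $T_0$, such that
\[
mT_0=N-O(1),\qquad |s_{x_0}(\eta)|\le r,\qquad |u_{x_m}(\xi)|\le r .
\]
Put $A^{(k)}=A_{T_0}(x_k)$. The change of chart $(s,u)\mapsto(S,U)$ from $x_k$ to $x_{k+1}$ is symplectic and is linear on both axes. It therefore has a generating function
\[
G_k(s,U)=\ip{A^{(k)}s}{U}+R_k(s,U),\qquad S=\partial_UG_k,\quad u=\partial_sG_k,
\]
where $R_k$ and $dR_k$ vanish on both axes. Consequently
\begin{equation}\label{eq:R}
|R_k|\le C|s|^2|U|^2,\qquad|\partial_UR_k|\le C|s|^2|U|,\qquad|\partial_sR_k|\le C|s||U|^2 .
\end{equation}
Let $(s_k,u_k)$ be the coordinates of the orbit $(\eta,\xi)$ in the $k$-th chart. For $r$ small, \eqref{eq:R} gives $|s_{k+1}|\le\rho|s_k|$ and $|u_k|\le\rho|u_{k+1}|$. Hence $|s_k|\le C\rho^k$ and $|u_k|\le C\rho^{m-k}$.

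\emph{Computation of $\Delta$.} In the $k$-th chart, the weak stable leaf of $\xi$ is a graph $u=dp_k(s)$, and the weak unstable leaf of $\eta$ is a graph $s=dq_k(u)$. We normalize $p_k(0)=q_k(0)=0$. These functions have uniformly bounded second derivatives, and
\[
dp_m(0)=u_{x_m}(\xi),\qquad dq_0(0)=s_{x_0}(\eta).
\]
Integrating $\ip{s}{du}$ around the quadrilateral in the first chart gives
\[
\Delta=p_0(s_0)+q_0(u_0)-\ip{s_0}{u_0}=p_0(s_0)+O(|u_0|^2).
\]
Next,
\[
p_k(s_k)-p_{k+1}(s_{k+1})=G_k(s_k,u_{k+1})-\ip{s_{k+1}}{u_{k+1}} .
\]
Indeed, along the stable leaf both sides have the same differential, and both vanish at $s=0$. The right-hand side equals $R_k-\ip{\partial_UR_k}{u_{k+1}}$, which is $O(\rho^{2m})$ by \eqref{eq:R}. Summing over $k$, and using $p_m(s_m)=\ip{s_m}{dp_m(0)}+O(|s_m|^2)$, we get
\[
\Delta=\ip{s_m}{u_{x_m}(\xi)}+O(m\rho^{2m}).
\]
Finally, $s_0=s_{x_0}(\eta)+O(\rho^m)$ and $s_{k+1}=A^{(k)}s_k+O(\rho^{2k}\rho^{m-k})$. It follows that $s_m=s_{x_m}(\eta)+O(m\rho^{2m})$. This proves \eqref{eq:bil}.

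\emph{Differentiation.} For $I$ small, the same argument gives \eqref{eq:bil} for $\Delta^t$, $\omega^t$, $s^t$, $u^t$, uniformly in $t$ and with an exponent slightly larger than $\kappa$. By Lemma \ref{lem:smooth}, all $t$-derivatives of the error are bounded. By Lemma \ref{lem:interp} we may apply $1-\partial_t$, which gives \eqref{eq:bilhat}.
\end{proof}

\begin{lemma}\label{lem:transition}
Fix $R$, and fix $x,y$ with $x^-=y^-$. For $N$ large and $\eta\in B^s_R(x,N)$,
\begin{equation}\label{eq:transition}
\hat s_y(\eta)=\hat Q_{xy}\,\hat s_x(\eta)+O(e^{-\kappa N}).
\end{equation}
In particular, $s_y\circ s_x^{-1}$ is differentiable at $0$, with derivative $Q_{xy}$.
\end{lemma}

\begin{proof}
The orbits of $x$ and $y$ are asymptotic in the past, so $\eta\in B^s_{R'}(y,N)$ for some fixed $R'$. For $\xi\ne x^-$, additivity gives
\[
\Delta^t(x^-,\eta;y^+,\xi)=\Delta^t(x^-,\eta;x^+,\xi)-\Delta^t(x^-,\eta;x^+,y^+).
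\]
Apply \eqref{eq:bil} at $y$ on the left and at $x$ on the right. By \eqref{eq:affine} and the definition of $Q$,
\[
\omega^t_y\big(s^t_y(\eta)-Q^t_{xy}s^t_x(\eta),\,u^t_y(\xi)\big)=O(e^{-\kappa N}),
\]
uniformly for $t$ near $1$, and again with a slightly larger exponent available. Choose $d$ points $\xi$ for which the vectors $u_y(\xi)$ form a basis. Lemma \ref{lem:interp} then gives \eqref{eq:transition}.

If $s_x(\eta)\neq0$ is small, let $N$ be the largest integer with $\eta\in B^s_1(x,N)$. Then $|s_x(\eta)|\ge ce^{-bN}$, so the error in \eqref{eq:transition} is $o(|s_x(\eta)|)$.
\end{proof}

We call a family of subspaces $F_x\subset E^s_x$ \emph{parallel} if it is preserved by all the maps $P_{xy}$ and $Q_{xy}$.

\begin{lemma}[Irreducibility]\label{lem:irred}
The only parallel families are $0$ and $E^s$.
\end{lemma}

\begin{proof}
The dimension $k$ of $F_x$ is constant. Suppose that $0<k<d$. For $\xi=x^+$, define a \emph{$\xi$-plane} to be the preimage under $s_x$ of a translate of $F_x$. By \eqref{eq:affine}, this notion depends only on $\xi$. The $\xi$-planes partition $\partial\setminus\{\xi\}$. Each of them is closed in that set and accumulates at $\xi$.

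Let $\xi'\ne\xi$. By Lemma \ref{lem:transition}, the change of chart from $\xi$ to $\xi'$ is differentiable everywhere, and its derivative preserves $F$. So a $\xi$-plane that does not contain $\xi'$ lies in a single $\xi'$-plane. That $\xi'$-plane is closed in $\partial\setminus\{\xi'\}$, so it contains $\xi$. Thus all $\xi$-planes but one lie in the $\xi'$-plane through $\xi$. This plane then has non-empty interior, contradicting $k<d$.
\end{proof}

\begin{lemma}[Non-splitting]\label{lem:nonsplit}
If $d\alpha\ne0$, then $K^s$ has no complement in $\hat E^s$ that is invariant under $\Gamma$ and under the flow.
\end{lemma}

\begin{proof}
Such a complement is the graph of a field $Z$ of endomorphisms of $E^s$. For the return map $A^t$ of any closed orbit, invariance gives $\dot A=ZA-AZ$. Hence $\log|\det A^t|$ is stationary at $t=1$. Put
\[
\psi^t=r^t\,\big(j^t\circ h^t\big),\qquad q^t=r^t\,\big(\alpha(v)\circ h^t\big),
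\]
where $j^t$ is the infinitesimal rate of contraction of stable volume by $X^t$. These are $C^1$ families of H\"older functions, and we have just seen that $\dot\psi$ has zero integral over every closed orbit.

The Liouville measure is the equilibrium state of $-j^t$ for $X^t$, and the pressure is zero \cite{BR}. By Abramov's formula, the equilibrium state $m^t$ of $-\psi^t$ for $X$ has the property that $h^t_*(r^tm^t)$ is a multiple of $\mu$. The function $\alpha(v)$ is odd in $v$, so
\[
\int q^t\,dm^t=0\qquad\text{for all }t\in I .
\]
The left-hand side is the derivative of the pressure at $-\psi^t$ in the direction $q^t$. The pressure is analytic on H\"older functions \cite{PP}, and it is unchanged by adding multiples of $\dot\psi$. Differentiating at $t=1$ therefore gives
\begin{equation}\label{eq:qmean}
\int\dot q\,d\mu=0 .
\end{equation}

Now fix a class $\cc$, and let $\gamma=\gamma_\cc$ and $f(t)=\A_{g,t\alpha}(\cc)$. By the first variation formula, $f'(t)=-\int_\gamma q^t$. Hence $\int_\gamma\dot q=-f''(1)$. By \eqref{eq:min}, $f$ is concave, so $\int_\gamma\dot q\ge0$.

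The inequality is strict if $Y\dot\gamma\not\equiv0$. In that case there is a variation $\gamma_\eps$ of $\gamma$ with $\partial_\eps\int_{\gamma_\eps}\alpha=1$ at $\eps=0$, and \eqref{eq:min} gives
\[
f(t)\le f(1)+(t-1)f'(1)-(t-1)\eps+O(\eps^2).
\]
Taking $\eps$ to be a small positive multiple of $t-1$ shows that $f''(1)<0$.

By \cite{LT}, $\dot q$ is cohomologous to a non-negative continuous function, and this function vanishes by \eqref{eq:qmean}. So $Y\dot\gamma\equiv0$ on every closed orbit. Closed orbits are dense, so $Y=0$, a contradiction.
\end{proof}

Let $V^s_x\subset\hat E^s_x$ be the linear span of the image of $\hat s_x$. Define $V^u_x$ in the same way.

\begin{lemma}\label{lem:span}
\begin{enumerate}
\item There are $R,C$ such that, for all $x$ and all $N\ge0$, each unit vector of $V^s_x$ can be written as
\[
\sum_{j=1}^{2d}c_j\,\hat s_x(\eta_j),\qquad\eta_j\in B^s_R(x,N),\qquad\sum_j|c_j|\le C(1+N)e^{bN}.
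\]
\item If $d\alpha\ne0$, then $V^s=\hat E^s$. If $d\alpha=0$, then $V^s=E^s\oplus0$. In both cases $\Omega$ is non-degenerate on $V^s\times V^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:affine}, the maps $\hat P$ preserve $V^s$. So $\dim V^s_x$ depends only on $x^+$. It is lower semicontinuous and $\Gamma$-invariant, hence constant by minimality. Thus $V^s$ is a continuous bundle, and compactness of $SM$ gives (1) for $N=0$. Applying this at $\varphi_{-N}x$ and using \eqref{eq:hatA} gives (1) in general.

Let $x^-=y^-$, and write a unit vector $v\in V^s_x$ as in (1). By \eqref{eq:transition},
\[
\hat Q_{xy}v=\sum_jc_j\,\hat s_y(\eta_j)+O\big((1+N)e^{(b-\kappa)N}\big).
\]
Letting $N\to\infty$, we find that the maps $\hat Q$ preserve $V^s$. Therefore $V^s\cap K^s$ is a parallel family, and it equals $0$ or $K^s$ by Lemma \ref{lem:irred}. Moreover $V^s$ projects onto $E^s$, because $s_x$ is onto. If $d\alpha\ne0$, Lemma \ref{lem:nonsplit} rules out the first case, so $V^s=\hat E^s$.

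If $d\alpha=0$, the flow and $\omega^t$ do not depend on $t$. Then $\dot s=0$ and $\dot u=0$, and $\Omega$ restricts to $\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By (B1) the two flows are orbit equivalent, and corresponding closed orbits have equal periods. The Liv\v sic theorem \cite[Theorems 19.1.5 and 19.2.9]{KH} gives a topological conjugacy $\Phi$ whose lift preserves endpoints. We use $\Phi$ to identify the two phase spaces as sets. The two systems then have the same temporal distance $\Delta_\LL$.

\subsection*{Step 1: a common exponent}
For either system, let
\[
a^*=-\lim_{N\to\infty}\frac1N\log\sup_x\|A_N(x)\| .
\]
Then $a\le a^*\le b$, and in (B2) we may take $a$ as close to $a^*$ as we like. Fix $R$ large. Let $\Sigma_N$ be the supremum of $|\Delta_\LL(x^-,\eta;x^+,\xi)|$ over all $x$, all $\eta\in B^s_R(x,N)$ and all $\xi\in B^u_R(x,0)$.

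By \eqref{eq:bilhat} and \eqref{eq:hatA}, we have $\Sigma_N\le C(1+N)e^{-aN}$ for every $a<a^*$. In the other direction, apply Lemma \ref{lem:span}(1) with $N=0$ at the points $\varphi_{-N}x$ and $x$, and use the non-degeneracy of $\Omega$. This gives
\[
\Sigma_N\ge c\sup_x\|A_N(x)\|-Ce^{-\kappa N}\ge ce^{-a^*N}-Ce^{-\kappa N}.
\]
Since $\kappa>a^*$, we conclude that $a^*=-\lim N^{-1}\log\Sigma_N$. So $a^*$ is the same for both systems. We can therefore fix one exponent $\kappa>\max(b_1,b_2)$ for which the results of Section \ref{sec:lemmata} hold for both.

\subsection*{Step 2: the jets agree}
Let $\mathcal U_{i,x}$ be the space of functions
\[
\eta\mapsto\Omega_{i,x}(\hat s_{i,x}(\eta),v),\qquad v\in V^u_{i,x}.
\]
By Lemma \ref{lem:span}(2), these are exactly the functions obtained by composing $\hat s_{i,x}$ with a linear form on $V^s_{i,x}$.

Take a unit vector $v\in V^u_{1,x}$. By Lemma \ref{lem:span}(1) we can write $v=\sum c_j\hat u_{1,x}(\xi_j)$ with $\xi_j\in B^u_R(x,N)$. Fix $\eta$ and apply \eqref{eq:bilhat} to each system. As $N\to\infty$,
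\begin{align*}
\Omega_{1,x}(\hat s_{1,x}(\eta),v)&=\sum_jc_j\,\Delta_\LL(x^-,\eta;x^+,\xi_j)+o(1)\\
&=\Omega_{2,x}\Big(\hat s_{2,x}(\eta),\sum_jc_j\hat u_{2,x}(\xi_j)\Big)+o(1).
\end{align*}
So every element of $\mathcal U_{1,x}$ is a pointwise limit of elements of the finite-dimensional space $\mathcal U_{2,x}$. By symmetry, $\mathcal U_{1,x}=\mathcal U_{2,x}$. Hence there is a unique linear isomorphism $L_x\colon V^s_{1,x}\to V^s_{2,x}$ such that
\begin{equation}\label{eq:L}
\hat s_{2,x}=L_x\,\hat s_{1,x}.
\end{equation}
It is $\Gamma$-equivariant. It is continuous in $x$, since it is determined by finitely many values of the charts. By \eqref{eq:affine}, it intertwines the maps $\hat P$.

It also intertwines the maps $\hat Q$. Indeed, if $v=\sum c_j\hat s_{1,x}(\eta_j)$ is as in Lemma \ref{lem:span}(1), then \eqref{eq:transition} gives
\[
L_y\hat Q_{1,xy}v=\sum_jc_j\,\hat s_{2,y}(\eta_j)+o(1)=\hat Q_{2,xy}L_xv+o(1).
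\]
Finally, $V^s_1$ and $V^s_2$ have the same dimension, so Lemma \ref{lem:span}(2) proves assertion (3) of the theorem.

\subsection*{Step 3: the charts agree}
We claim that
\[
s_{2,x}=\bar L_x\,s_{1,x}
\]
for a continuous family of linear isomorphisms $\bar L_x$. If both fields vanish, this is \eqref{eq:L}. Otherwise $L$ maps $\hat E^s_1$ onto $\hat E^s_2$. By Step 2, the family $K^s_1\cap L^{-1}K^s_2$ is parallel. If it were zero, then $L^{-1}K^s_2$ would be an invariant complement of $K^s_1$, contradicting Lemma \ref{lem:nonsplit}. By Lemma \ref{lem:irred}, we get $LK^s_1=K^s_2$. Passing to the quotients in \eqref{eq:L} proves the claim.

It follows that the restriction of $\Phi$ to $W^s(x)$ is $H_{2,\Phi x}^{-1}\circ\bar L_x\circ H_{1,x}$. So $\Phi$ is uniformly smooth along stable leaves. In the same way it is uniformly smooth along unstable leaves, and it is smooth along orbits. Journ\'e's lemma \cite{Jou} states that a map which is uniformly $C^\infty$ along two transverse continuous foliations with uniformly smooth leaves is $C^\infty$. Applying it twice, we find that $\Phi$ is $C^\infty$. By symmetry, so is $\Phi^{-1}$.

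\subsection*{Step 4: the symplectic forms are proportional}
We now identify the phase spaces as smooth manifolds. The two systems have the same charts $s_x$ and $u_x$, hence the same maps $P$ and $P'$. They also have the same maps $Q$ and $Q'$, because these are derivatives of changes of chart by Lemma \ref{lem:transition}.

Define $J_x\in\mathrm{End}(E^s_x)$ by $\omega_2(\zeta,\zeta')=\omega_1(J\zeta,\zeta')$ for $\zeta\in E^s$ and $\zeta'\in E^u$. The pairs $(P,Q')$ and $(Q,P')$ preserve both forms, so $J$ commutes with all the maps $P$ and $Q$. If $p$ is a real irreducible factor of the characteristic polynomial of $J$, then $\ker p(J)$ is parallel and non-zero. By Lemma \ref{lem:irred}, $p(J)=0$. Thus either $J=c\id$, or $J=c\id+c'\mathcal I$ with $c'\ne0$ and $\mathcal I^2=-\id$.

Suppose that the second case occurs. Let $x$ lift a point of a closed orbit, and let $\gamma\in\Gamma$ be a non-trivial element that fixes $x^\pm$. Choose $\eta_0\ne x^\pm$, and put
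\[
f_i(\eta)=\Delta_i(\eta_0,\eta;x^+,x^-),\qquad\eta\ne x^\pm .
\]
Using the chart $s_x$, regard $f_i$ as a function on $E^s_x\setminus\{0\}$. Let $y\in W^s(x)$ satisfy $y^-=\eta$. By additivity and \eqref{eq:bil}, $f_i$ is differentiable at $\eta$, with
\[
df_i=\omega_{i,y}\big(P_{xy}\,\cdot\,,u_y(x^-)\big).
\]
Here the error in \eqref{eq:bil} is negligible for the same reason as in Lemma \ref{lem:transition}. In particular, $df_1\ne0$ and $df_2=df_1\circ J_x$. It follows that
\[
f=f_1-\sqrt{-1}\,(f_2-cf_1)/c'
\]
is complex differentiable for the complex structure $\mathcal I_x$.

The element $\gamma$ acts in the chart as a linear contraction or expansion. By $\Gamma$-invariance and additivity, $f\circ\gamma-f$ is constant. Hence
\[
|f(s)|\le C\big(1+\big|\log|s|\big|\big).
\]
On any complex affine line, $f$ is holomorphic away from at most one point, and it grows at most logarithmically at that point and at infinity. So $f$ is constant on every such line. This contradicts $df_1\ne0$. We conclude that $\Phi^*\omega_2=c\,\omega_1$ for a constant $c$.

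\subsection*{Step 5: conclusion}
The form $\Phi^*\lambda_2-c\lambda_1$ is closed. Since $n\ge3$, we have $H^1(SM)=\pi^*H^1(M)$. So there are a closed form $\beta$ on $M$ and a function $w$ such that
\begin{equation}\label{eq:final}
\Phi^*\lambda_2=c\lambda_1-\pi^*\beta+dw .
\end{equation}
Evaluating on $X_1$ gives
\[
(1-\alpha_2(v))\circ\Phi=c\,(1-\alpha_1(v))-\beta(v)+X_1w .
\]
The volume form $\Phi^*\mu_2$ is invariant, so it is a constant multiple of $\mu_1$ by transitivity. Averaging the last identity against it, and using that 1-forms have zero Liouville average, we obtain $c=1$.

Then $\iota_{X_1}\Phi^*\mu_2=\omega_1^d=\iota_{X_1}\mu_1$. Hence $\Phi^*\mu_2=\mu_1$, which gives assertion (1). Integrating \eqref{eq:final} over closed orbits gives assertion (2). \qed

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We use two results of \cite{BMR}, both about Anosov systems with the same marked action spectrum.
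\begin{itemize}
\item If $I_2$ is solenoidal-injective for $(g_0,\alpha_0)$ and $(g,\alpha)$ is sufficiently $C^N$-close to it, then $(g,\alpha)=(\phi^*g_0,\phi^*\alpha_0+df)$ for some $\phi$ isotopic to the identity \cite[Theorem 1.1]{BMR}.
\item If the two metrics are conformal, then they are equal, and the 1-forms differ by an exact form \cite[Theorem 1.5]{BMR}.
\end{itemize}

In both parts of Theorem \ref{thm:local}, the system $(g,\alpha)$ is bunched; in part (1) this is because the condition is open. By Theorem \ref{thm:main}, there is a closed form $\beta$ with $\A_{g,\alpha-\beta}=\A_{g_0,\alpha_0}$. Part (2) follows at once.

For part (1), take $\beta$ to be $g_0$-harmonic, and fix finitely many classes $\cc_j$ that span $H_1(M,\R)$. The periods
\[
\int_{\cc_j}\beta=\A_{g_0,\alpha_0}(\cc_j)-\A_{g,\alpha}(\cc_j)
\]
tend to zero with $\eps$. Hence so does $\|\beta\|_{C^N}$, and the first result applies to $(g,\alpha-\beta)$. \qed

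\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

For $\delta$ small, the magnetic curvatures are within $O(\delta)$ of $-1$, so both systems are bunched. By Theorem \ref{thm:main}, part (1) follows from part (2) applied to $(g_1,\alpha_1+\beta)$ and $(g_2,\alpha_2)$. We prove part (2). All constants in this section depend only on $n$.

\subsection*{Step 1: Busemann functions}
In a parallel frame, the linearized flow is an $O(\delta)$-perturbation of the hyperbolic Jacobi equation. So the weak unstable bundle is $O(\delta)$-close to the hyperbolic one. It follows that the weak unstable leaf of $\eta\in\partial$ is the graph of a unit vector field $w_\eta$ on $\widetilde M$, and that
\begin{equation}\label{eq:nablaw}
\nabla w_\eta=\id-w_\eta\otimes w_\eta+\mathcal E,\qquad|\mathcal E|\le C\delta,\qquad\mathcal E^{\top}w_\eta=0,\qquad\mathcal Ew_\eta=Yw_\eta .
\end{equation}
For each $y$, the map $\eta\mapsto w_\eta(y)$ is a homeomorphism onto $S_y\widetilde M$. Since $\lambda$ is closed on the leaf, $w_\eta^\flat-\alpha=d\bb_\eta$ for some function $\bb_\eta$. The weak stable leaf of $\xi$ gives $w^+_\xi$ and $\bb^+_\xi$ in the same way.

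Magnetic geodesics have geodesic curvature at most $\delta$. So they stay within $O(\delta)$ of the geodesics with the same endpoints, and $w_\eta$, $w_\xi^+$ are within $O(\delta)$ of the corresponding geodesic directions.

Let $\varrho(y;\eta,\xi)$ be $\bb_\eta(y)-\bb^+_\xi(y)$, minus the constant value of this function on the orbit $(\eta,\xi)$. Its gradient is $w_\eta-w_\xi^+$. Integrating along the perpendicular from the geodesic $(\eta,\xi)$ to $y$ shows that $\varrho\ge-C$. It also shows that if $\varrho$ is large, then $y$ is far from this geodesic, so that $\eta$ and $\xi$ are close as seen from $y$.

Let $h$ be a H\"older orbit equivalence from the first flow to the second that preserves endpoints. The action spectra agree, so the Liv\v sic theorem gives a continuous function $\chi$ on $SM$ with the following property: applying $h$ to an orbit segment from $v$ to $v'$ increases its action by $\chi(v')-\chi(v)$. Therefore
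\[
\bb_{2,\eta}(\pi hv)-\bb_{1,\eta}(\pi v)-\chi(v)
\]
is constant along each orbit with $v^-=\eta$. These orbits are asymptotic in the past and all three terms are uniformly continuous, so the constant is the same for all of them. We normalize $\bb_{2,\eta}$ so that it vanishes, and we do the same for $\bb^+_{2,\xi}$. Then
\[
D(x,y,\eta)=\bb_{2,\eta}(y)-\bb_{1,\eta}(x),\qquad D^+(x,y,\xi)=\bb^+_{2,\xi}(y)-\bb^+_{1,\xi}(x)
\]
are continuous and $\Gamma$-invariant, where now $x,y\in\widetilde M$. For $\eta\neq\xi$,
\begin{equation}\label{eq:DD}
D(x,y,\eta)-D^+(x,y,\xi)=\varrho_2(y;\eta,\xi)-\varrho_1(x;\eta,\xi).
\end{equation}

\subsection*{Step 2: a coarse center}
Fix $x$. Let $\osc(y)$ be the oscillation of $\eta\mapsto D(x,y,\eta)$, which is a 2-Lipschitz function of $y$. We claim that $\osc(y_0)\le C_1$ for some $y_0$.

Put $\Sigma(y)=\max_\eta D-\min_\xi D^+$. Given $\eta$, choose $\xi$ so that the orbit $(\eta,\xi)$ of the first flow passes over $x$. Then \eqref{eq:DD} gives $D(\eta)\ge\min D^+-C$. Hence $0\le\osc(y)\le\Sigma(y)+C$.

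Suppose that $\Sigma(y)$ is large. Consider the points $\eta$ at which $D$ is within $3$ of its maximum, and the points $\xi$ at which $D^+$ is within $3$ of its minimum. By \eqref{eq:DD}, all of them lie in one narrow cone at $y$. Move $y$ a unit distance along the axis of this cone. Apart from a term $-\int\alpha_2$ common to $D$ and $D^+$, this lowers $\max D$ by at least $1/2$ and raises $\min D^+$ by at least $1/2$. So $\Sigma$ drops by at least $1$. Since $\Sigma$ is bounded below, iterating proves the claim.

We also note that
\begin{equation}\label{eq:diam}
d_{g_2}(y,y')\le\osc(y)+\osc(y').
\end{equation}
To see this, compare the values of $\bb_{2,\eta}(y')-\bb_{2,\eta}(y)$ at the two endpoints $\eta$ of the geodesic through $y$ and $y'$.

\subsection*{Step 3: a vector field}
For a $g_2$-unit vector $v$ at $y$, define
\[
U(x,y,v)=\max_\eta\big\{D(x,y,\eta)+\log\ip{w_{2,\eta}(y)}{v}\big\},\qquad Z(x,y)=n\int U(x,y,v)\,v\,dv .
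\]
The maximum is over those $\eta$ for which the inner product is positive, and $dv$ is the probability measure on the unit sphere. We work in the region $\osc(y)\le R$, where $R=R(n)$ is fixed in Step 4.

At a maximizing $\eta$, write $w=w_{2,\eta}(y)$ and $k=\ip wv$. Comparing with the point $\eta$ for which $w_{2,\eta}(y)=v$ gives $k\ge e^{-R}$. The same comparison shows that $U$ takes values between $\min D$ and $\max D$, so $|Z|\le n\osc(y)$.

The function $U$ is locally Lipschitz. Wherever it is differentiable in $v$, its gradient on the sphere is $w/k-v$, which determines $w$. So for fixed $(x,y)$ the maximizer is unique for almost every $v$. By the envelope theorem and dominated convergence, $Z$ is $C^1$. The terms involving $\alpha_1$ and $\alpha_2$ disappear from its derivative because $\int v\,dv=0$. Using \eqref{eq:nablaw}, we obtain $\nabla_yZ=G_0+G_1$ and $d_xZ=-T$, where
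\[
G_0e=n\int\frac{\ip ve}{k}\,v\,dv,\qquad G_1e=n\int\frac{\ip{\mathcal Ee}{v}}{k}\,v\,dv,\qquad Te=n\int\ip{w_{1,\eta}(x)}{e}\,v\,dv .
\]
The functions $\sqrt n\,v_j$ are orthonormal. By Bessel's inequality, $\tr(T^\top T)\le n$, and so $|\det T|\le1$.

Put $\tau=\int(1/k-1)\,dv$. We have $\id\le G_0\le e^R\id$ and $\tr(G_0-\id)=n\tau$. Hence $\log\det G_0\ge c\tau$.

Write $v=kw+v'$, so that $|v'|^2\le2(1/k-1)$. Since $\mathcal E^\top v=\mathcal E^\top v'$, we get $\|G_1\|\le C\delta\sqrt\tau$. For the trace, \eqref{eq:nablaw} gives
\[
\frac{\ip{\mathcal Ev}{v}}{k}=\frac{\ip{\mathcal Ev'}{v'}}{k}+\ip{Y_2w}{v}.
\]
The first term integrates to $O(\delta\tau)$. For the second, the vector field $v\mapsto Y_2v$ is divergence free on the sphere, so
\[
0=\int\ip{Y_2v}{\nabla_vU}\,dv=-\int\frac{\ip{Y_2w}{v}}k\,dv .
\]
Therefore $\int\ip{Y_2w}v\,dv=\int(1-1/k)\ip{Y_2w}v\,dv=O(\delta\tau)$. So $|\tr G_1|\le C\delta\tau$.

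Since $\|G_0^{-1}-\id\|\le C\tau$ and $\tau\le e^R$, it follows that $\log\det(\id+G_0^{-1}G_1)=O(\delta\tau)$. For $\delta$ small we conclude that
\begin{equation}\label{eq:G}
\ip{\nabla_eZ}{e}\ge\tfrac12|e|^2,\qquad\det\nabla_yZ\ge e^{c\tau/2}.
\end{equation}

\subsection*{Step 4: the isometry}
Put $r=2nC_1+1$, $R_1=C_1+2r+1$ and $R=3R_1$. We have $|Z(x,y_0)|\le nC_1$. By \eqref{eq:G}, the field $Z(x,\cdot)$ points outward on the sphere of radius $r$ about $y_0$. So it has a zero with $\osc<R_1$.

By \eqref{eq:diam}, the segment between two such zeros stays in the region $\osc\le R$. By \eqref{eq:G}, the two zeros then coincide. We obtain a $\Gamma$-equivariant $C^1$ map $F$ such that $Z(x,F(x))=0$, and
\[
dF=(\nabla_yZ)^{-1}T,\qquad|\det dF|\le e^{-c\tau/2}|\det T|\le1 .
\]
The induced map of $M$ is homotopic to the identity, hence onto. Therefore
\[
\vol(g_2)\le\int_M|\det dF|\,d\vol_{g_1}\le\vol(g_1).
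\]
By hypothesis, equality holds. So at every point $\tau=0$ and $|\det T|=1$. Then $\nabla_yZ=\id$ and $T$ is orthogonal. Thus $F$ is a local isometry homotopic to the identity, and so it is a smooth isometry.

Since $\tau=0$, the maximizer satisfies $w_{2,\eta}(F(x))=v$ for almost every $v$. Equality in Bessel's inequality gives $w_{1,\eta}(x)=T^\top v$. By continuity, $dF(w_{1,\eta})=w_{2,\eta}\circ F$ for all $\eta$. As $dw_{i,\eta}^\flat=d\alpha_i$, this gives $F^*d\alpha_2=d\alpha_1$.

Finally, $\A_{g_1,F^*\alpha_2}=\A_{g_2,\alpha_2}=\A_{g_1,\alpha_1}$. So the closed form $F^*\alpha_2-\alpha_1$ has zero periods, and it is exact. \qed

\end{document}
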